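# Optimal bounds on the graph–dynamics correspondence in cooperative models of metallic glass-forming liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** How the structure of a supercooled liquid controls its relaxation is a central question of glass physics. Simulations of CuZr and NiAl suggest a *graph–dynamics correspondence*: the relaxation of icosahedrally coordinated atoms depends on their local connectivity when their network is denser than a random one, and not otherwise. So far this has been a qualitative observation. Here we prove a quantitative version for equilibrium network models in which ordered atoms are slower and the kinetics is cooperative. The covariance between connectivity and the self-intermediate scattering function is at most a static connectivity excess times the fraction of the signal that has relaxed. This bound contains no kinetic parameter, holds for every contact graph, coupling strength, wave-vector and time, and is optimal. Lower bounds, linear in the same excess, prove the converse. We also show that the correspondence can fail without cooperativity. Whether a particular alloy belongs to the class is not established here, but the upper bound provides a direct test.

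## I. Introduction

A liquid cooled fast enough to avoid crystallization slows down by many orders of magnitude, while its pair structure changes little [1]. One approach to this puzzle is to look for local motifs that are more stable than their surroundings. In metallic liquids the leading candidate is the icosahedron [2].

The way icosahedra are linked also matters. Wu *et al.* [3,4] found that in CuZr an icosahedral center relaxes more slowly when its *local connectivity* $k$, the number of neighboring centers, is larger. Li and Li [5] found that the mean connectivity of icosahedra exceeds that of randomly placed clusters. Zhou *et al.* [6] compared CuZr with NiAl, where both effects almost disappear, and named the link between them the graph–dynamics (GD) correspondence.

Related studies have measured the lifetimes of icosahedra [7], built population models with fitted lifetimes [8], and placed favored structures on a lattice [9]. The predictive power of local order is strongly system dependent [10], and recent simulations continue to relate networks and other descriptors to mobility [11,12]. We know of no result that bounds the size of the $k$ dependence in terms of the static excess, or that says when the correspondence must hold.

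We give both for a broad class of stochastic network models. Let $F(k,t)$ be the self-intermediate scattering function (SISF) of vertices with connectivity $k$. Let $P(k)$ be their distribution, $k_1$ their mean connectivity, and $F_1(t)$ their mean SISF. Let $c$ be the vertex fraction and $\Delta$ the height of $k_1$ above the random line. Our central result is

$$
0\le \sum_k P(k)\,(k-k_1)\,F(k,t)\le \frac{\Delta}{1-c}\,\bigl[1-F_1(t)\bigr], \tag{1}
$$

together with lower bounds proportional to $\Delta$. The order-preserving methods that we use come from the theory of attractive spin systems [13–15]. To our knowledge the resulting inequalities are new. All results are analytical.

Section II defines the observables. Section III introduces the ensemble and proves the bounds. Section IV examines their optimality, derives the GD correspondence, and shows where it fails. Section V discusses open questions.

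## II. The connectivity-resolved intermediate scattering function

Consider the $N$ atoms that can become vertices, for example the Cu atoms in CuZr. Atom $i$ has label $\sigma_i=1$ if it is the center of an icosahedron, and $\sigma_i=0$ otherwise. We set $A_{ij}=1$ for neighbors and $A_{ij}=0$ for other pairs. The graph $(V,E)$ consists of the labeled atoms and the contacts between them. For every atom, labeled or not, we define

$$
k_i=\sum_j A_{ij}\sigma_j .
$$

We take the atoms to be statistically equivalent and tag one of them. Its label is $\sigma$, its contacts are $A_j$, and its connectivity is $k$. The state of the system is $x=(\sigma,y)$, where $y$ collects all other variables.

The equilibrium distribution is $\mu$, with average $\langle\cdot\rangle$, and $c=\langle\sigma\rangle$. A subscript $s=0,1$ on $\mu$, $\langle\cdot\rangle$ or $\mathrm{Cov}$ denotes conditioning on $\sigma=s$. For a function $g(y)$ we write $g_s=\langle g\rangle_s$.

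Let $z$ be the mean number of neighbors of a vertex among the $N$ atoms. Averaging the identity $\sum_i k_i=\sum_j\sigma_j\sum_iA_{ij}$ gives $\langle k\rangle=zc$. This is the *random line*. Since also $\langle k\rangle=ck_1+(1-c)k_0$, the excess connectivity is

$$
\Delta\equiv k_1-zc=(1-c)\,\delta,\qquad \delta\equiv k_1-k_0 . \tag{2}
$$

For the dynamics we fix a wave-vector $\boldsymbol q$ and use the isoconfigurational average [16]

$$
f(x,t)=\mathbb E_x\, e^{\mathrm i\boldsymbol q\cdot[\boldsymbol r(t)-\boldsymbol r(0)]},
$$

taken over histories that start from $x$. Then $F_1=\langle f\rangle_1$, and $F(k,t)$ is the average of $f$ over vertices with initial connectivity $k$. We measure the $k$ dependence by

$$
C_s(t)=\mathrm{Cov}_s(k,f),\qquad K(t)=c\,C_1+(1-c)\,C_0 . \tag{3}
$$

The sum in Eq. (1) is $C_1$. Divided by the variance of $k$ among vertices, it is the least-squares slope of $F(k,t)$ against $k$. The quantity $K$ pools this effect over vertices and non-vertices.

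## III. Graph ensemble and relaxation dynamics of the vertices

### A. From configurations to a cooperative graph ensemble

*Network kinetics—* We call a function *increasing* if it is non-decreasing in every variable, and similarly for *decreasing*. The ensemble is defined by two assumptions.

**(A1) Equilibrium.** The state $x=(x_a)$ is a finite list of binary variables. It contains the labels, those contacts that fluctuate, and any number of hidden variables. Variable $a$ flips from 0 to 1 at rate $b_a>0$ and back at rate $d_a>0$. These rates depend on the other variables and obey detailed balance with respect to $\mu$.

**(A2) Cooperativity.** Every $b_a$ is increasing and every $d_a$ is decreasing. Thus existing order never hinders the formation of order and never accelerates its dissolution.

We write $b$ and $d$ for the rates of the tagged label. Two of the lower bounds need a third assumption.

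**(A3) Locality.** The rates $b$ and $d$ depend only on the products $A_j\sigma_j$, that is, on which neighbors are vertices.

A simple example is a kinetic Ising model [17] on a fixed contact graph,

$$
b=b_*e^{\alpha k},\qquad d=d_*e^{-\gamma k},\qquad \mu\propto(b_*/d_*)^{|V|}\,e^{(\alpha+\gamma)|E|}. \tag{4}
$$

It is cooperative when $\alpha,\gamma\ge0$. The class also contains heat-bath and Metropolis rates, many-body couplings, and networks whose contacts form and break.

*Atomic motion—* We assume that vertices are the slower atoms, as observed in CuZr [4,6].

**(M) Two-state motion.** Given the history of $x$, the displacement has characteristic function $\exp[-\int_0^t v_{\sigma(s)}\,ds]$, where $v_0(q)>v_1(q)\ge0$.

This includes two-state diffusion [18], for which $v_s=D_sq^2$, and isotropic jumps. The mobility does not depend on $k$, so any $k$ dependence of the SISF must be generated by the network.

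The upper bound also allows motion with memory.

**(M′) General motion.** For some non-negative measure $M_t$ on finite sets $T\subset[0,t]$, with total mass $m(t)\le1$,

$$
f(x,t)=\int M_t(dT)\;\mathbb E_x\prod_{s\in T}\sigma(s). \tag{5}
$$

Here $T$ is a set of escape attempts, with arbitrary statistics independent of the network. An attempt destroys the phase if the atom is not a vertex at that instant. The mass $m(t)$ is the SISF of an atom that always remains a vertex. Model (M) is the special case in which $T$ is a Poisson process of rate $v_0-v_1$ and $m=e^{-v_1t}$.

*Order properties—* Let $x^{a,s}$ be the state $x$ with $x_a$ set to $s$, and let $\nabla_ah=h(x^{a,1})-h(x^{a,0})$. The generator is $L=\sum_aL_a$, with

$$
L_ah=[\,b_a(1-x_a)-d_ax_a\,]\,\nabla_ah .
$$

Detailed balance gives the symmetric form

$$
\mathcal D(g,h)\equiv-\langle g\,Lh\rangle=\sum_a\langle x_ad_a\,\nabla_ag\,\nabla_ah\rangle . \tag{6}
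$$

Under (M), the Feynman–Kac formula gives

$$
\partial_tf=(L-v_\sigma)f,\qquad f(x,0)=1. \tag{7}
$$

Let $w$ be the maximum of $b_a+d_a$ over variables and states. Put $u=w$ if the contacts are fixed, and $u=2w$ otherwise. Parts (i)–(iii) of the following lemma are standard [13–15], and we prove them for completeness.

**Lemma 1.** Assume (A1) and (A2), and let $g,h$ be increasing. Then:

1. (i) $\mathcal D(g,h)\ge0$.
2. (ii) $e^{tL}h$ is increasing.
3. (iii) $g$ and $h$ have non-negative covariance under $\mu$, $\mu_0$ and $\mu_1$.
4. (iv) $Lk+uk$ is increasing.

*Proof—* Part (i) follows from Eq. (6).

For (ii), let $Q_a=1+L_a/w$. Writing $h^s=h(x^{a,s})$, we have

$$
Q_ah=p_ah^1+(1-p_a)h^0,\qquad p_a=\frac{b_a}{w}(1-x_a)+\Bigl(1-\frac{d_a}{w}\Bigr)x_a .
$$

The function $p_a\in[0,1]$ is increasing in the other variables by (A2). It is increasing in $x_a$ because $b_a+d_a\le w$. Let primes denote values at a state $x'\ge x$. Then

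$$
(Q_ah)'-Q_ah=p_a'(h^{1\prime}-h^1)+(1-p_a')(h^{0\prime}-h^0)+(p_a'-p_a)(h^1-h^0)\ge0 .
$$

So $Q_a$ preserves increasing functions. With $n$ variables, $e^{tL}=e^{-nwt}\exp(wt\sum_aQ_a)$, and expanding the exponential proves (ii).

For (iii), the chain is finite and irreducible, so

$$
\mathrm{Cov}(g,h)=\int_0^\infty\mathcal D(g,e^{tL}h)\,dt\ge0 .
$$

Freezing $\sigma=s$ gives another cooperative chain, with generator $L^{(s)}$ and equilibrium $\mu_s$. The same argument applies to it.

For (iv), note that $(L+w)x_a=wp_a$. For $a\ne a'$,

$$
(L+2w)\,x_ax_{a'}=w\,(x_{a'}p_a+x_ap_{a'}).
$$

Both expressions are increasing, and $k$ is a sum of single variables and such products. ∎

Part (iii) gives $\Delta=\mathrm{Cov}(\sigma,k)/c\ge0$. A cooperative network therefore never lies below the random line.

### B. Upper bound on the relaxation contrast

The first result applies to any increasing structural descriptor, such as the connectivity, a threshold on it, or the number of triangles among the neighbors.

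**Theorem 1.** Assume (A1), (A2) and (M′). For every increasing $g(y)$ and every $t\ge0$,

$$
0\le \mathrm{Cov}_1(g,f)\le (g_1-g_0)\,\bigl[m(t)-F_1(t)\bigr]. \tag{8}
$$

Taking $g=k$ and using $m\le1$ gives Eq. (1).

*Proof—* For ordered times $s_1<\dots<s_n$, the Markov property gives

$$
\mathbb E_x\prod_j\sigma(s_j)=e^{s_1L}\,\sigma\,e^{(s_2-s_1)L}\,\sigma\cdots e^{(s_n-s_{n-1})L}\,\sigma\,1 . \tag{9}
$$

Both evolution by $e^{sL}$ and multiplication by $\sigma$ preserve non-negative increasing functions. Hence $f$ is non-negative and increasing, and Lemma 1(iii) gives the left inequality.

For the right inequality, define the linear functional

$$
\Lambda(h)=\langle(g-g_0)\,h\rangle .
$$

Neither operation can raise $\Lambda$ when $h$ is increasing. Indeed, by Lemma 1,

$$
\frac{d}{ds}\Lambda(e^{sL}h)=-\mathcal D(g,e^{sL}h)\le0,
$$

$$
\Lambda(h)-\Lambda(\sigma h)=(1-c)\,\mathrm{Cov}_0(g,h)\ge0 .
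$$

Apply these two facts successively to Eq. (9), integrate over $M_t$, and multiply once more by $\sigma$. This yields

$$
\Lambda(\sigma f)\le\Lambda(f)\le m\,\Lambda(1)=m\,c\,(g_1-g_0).
$$

On the other hand,

$$
\Lambda(\sigma f)=c\,\bigl[\mathrm{Cov}_1(g,f)+(g_1-g_0)F_1\bigr].
$$

Dividing by $c$ proves Eq. (8). ∎

### C. Lower bounds and a balance equation

For the converse we use (M). Define

$$
R(t)=-\dot F_1-v_1F_1,\qquad (I_\lambda R)(t)=\int_0^te^{-\lambda(t-s)}R(s)\,ds .
$$

Thus $R$ is the decay rate of the vertex SISF beyond that of a permanent vertex. Direct integration gives $I_{v_1}R=m-F_1$.

Let $b_-$ be the minimum of $b$, and let $d_-$ and $d_+$ be the minimum and maximum of $d$. Detailed balance for the tagged label reads

$$
c\,\mu_1(y)\,d(y)=(1-c)\,\mu_0(y)\,b(y). \tag{10}
$$

Normalizing either side gives the distribution $\mu_{\rm b}$ of the environment at the birth of a vertex. We write $g_{\rm b}$ for the mean of $g$ under $\mu_{\rm b}$.

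**Theorem 2.** Assume (A1), (A2) and (M). Then $R\ge0$, and the following hold for all $t\ge0$.

(a) The pooled covariance satisfies

$$
c\,\delta\,I_{u+v_0}R\;\le\;K\;\le\;c\,\delta\,I_{v_1}R . \tag{11}
$$

(b) If (A3) also holds, then

$$
C_1\ge\vartheta\,\delta\;I_{u+w+v_1}I_{u+v_0}R,\qquad \vartheta=\frac{b_-d_-}{d_+\max(1,k_0)} . \tag{12}
$$

(c) If (A3) holds and $b=b_*e^{\alpha k}$ with $\alpha\ge0$, then

$$
C_1\ge(k_1-k_{\rm b})\,I_\lambda R,\qquad \lambda=u+v_1+d_+\max(1,k_{\rm b}). \tag{13}
$$

*Proof of (a)—* The function $f$ is increasing, as shown above, so $C_0,C_1\ge0$. Multiplying Eq. (7) by $\sigma$ and averaging gives

$$
cR=\mathcal D(\sigma,f)=c\,\langle d\,(f^1-f^0)\rangle_1\ge0, \tag{14}
$$

where from now on $f^s(y)=f((s,y),t)$.

The function $\tilde k=k-k_0-\delta\sigma$ has zero mean at fixed $\sigma$, and $K=\langle\tilde kf\rangle$. Multiplying Eq. (7) by $\tilde k$, averaging and using Eq. (14), we obtain the exact balance equation

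$$
\dot K+\mathcal D(k,f)+v_1c\,C_1+v_0(1-c)\,C_0=c\,\delta\,R . \tag{15}
$$

The static excess is its only source term.

On $\{\sigma=s\}$ we have $Lk=L^{(s)}k$, so $\langle Lk\rangle_s=0$. Therefore

$$
\mathcal D(k,f)=-c\,\mathrm{Cov}_1(Lk,f)-(1-c)\,\mathrm{Cov}_0(Lk,f).
$$

Lemma 1(iii) and (iv) give $\mathrm{Cov}_s(Lk,f)\ge-uC_s$. Together with Lemma 1(i), this shows that $0\le\mathcal D(k,f)\le uK$. Hence

$$
c\delta R-(u+v_0)K\le\dot K\le c\delta R-v_1K .
$$

Integrating from $K(0)=0$ proves Eq. (11). ∎

*Two preliminary estimates—* On $\{\sigma=1\}$, Eq. (7) reads

$$
\partial_tf^1=L^{(1)}f^1-v_1f^1-d\,(f^1-f^0).
$$

Take the covariance with $k$. The symmetry of $L^{(1)}$ under $\mu_1$ and Lemma 1(iv) give

$$
\dot C_1\ge-(u+v_1)\,C_1+S,\qquad S=-\mathrm{Cov}_1\bigl(k,\,d\,(f^1-f^0)\bigr). \tag{16}
$$

Next, let $h$ be a positive decreasing function of the products $A_j\sigma_j$, and let $\kappa\ge0$. We claim that, for every increasing $\phi$,

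$$
\mathrm{Cov}_1\bigl((k-\kappa)h,\phi\bigr)\le\max(1,\kappa)\,h_{\max}\,\mathrm{Cov}_1(k,\phi). \tag{17}
$$

A single upward flip either leaves both $k$ and $h$ unchanged, or raises $k$ by one and changes $h$ to some $h'\le h$. In the second case $(k-\kappa)h$ changes by

$$
h'+(\kappa-k)(h-h')\le h'+\kappa(h-h')\le\max(1,\kappa)\,h .
$$

So $\max(1,\kappa)h_{\max}k-(k-\kappa)h$ is increasing, and Lemma 1(iii) proves Eq. (17).

*Proof of (b)—* The function $H=(d_+-d)f^1+(d-d_-)f^0$ is increasing. Indeed, for $y'\ge y$,

$$
H'-H=(d_+-d')(f^{1\prime}-f^1)+(d'-d_-)(f^{0\prime}-f^0)+(d-d')(f^1-f^0)\ge0 .
$$

Since $-d(f^1-f^0)=H-d_+f^1+d_-f^0$, it follows that

$$
S\ge-d_+C_1+d_-\,\mathrm{Cov}_1(k,f^0).
$$

By Eq. (10), the function $(k-k_0)\,d/b$ has zero mean under $\mu_1$, and

$$
(1-c)\,C_0=c\,\mathrm{Cov}_1\bigl((k-k_0)\,d/b,\;f^0\bigr).
$$

Applying Eq. (17) with $h=d/b$ and $\kappa=k_0$ gives

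$$
d_-\,\mathrm{Cov}_1(k,f^0)\ge\vartheta\,\frac{1-c}{c}\,C_0=\vartheta\Bigl(\frac Kc-C_1\Bigr).
$$

Both $d_+$ and $b_-$ are attained at $y=0$, so $d_++\vartheta\le d_++b_-\le w$. Equation (16) therefore implies

$$
\dot C_1\ge-(u+w+v_1)\,C_1+\vartheta K/c .
$$

Integrating and inserting the lower bound of Eq. (11) proves Eq. (12). ∎

*Proof of (c)—* Write $k_1-k=(k_1-k_{\rm b})-(k-k_{\rm b})$ in $S$. Using Eq. (14) and $\langle(k-k_{\rm b})d\rangle_1=0$, we find

$$
S=(k_1-k_{\rm b})R-\mathrm{Cov}_1\bigl((k-k_{\rm b})d,\;f^1\bigr)+\langle d\rangle_1\,\mathrm{Cov}_{\mu_{\rm b}}(k,f^0).
$$

By Eq. (17), the middle covariance is at most $d_+\max(1,k_{\rm b})\,C_1$.

The distribution $\mu_{\rm b}\propto\mu_0e^{\alpha k}$ is the equilibrium of the chain obtained from $L^{(0)}$ by multiplying each $b_a$ by $e^{\alpha\nabla_ak}$. That chain is cooperative, because $\nabla_ak$ is increasing. The last covariance is therefore non-negative by Lemma 1(iii).

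Thus $\dot C_1\ge-\lambda C_1+(k_1-k_{\rm b})R$, and integration proves Eq. (13). ∎

*Summary and discussion—* Define the mean initial connectivity of the vertices that have relaxed,

$$
k_{\rm rel}=\frac{\langle k\,(m-f)\rangle_1}{\langle m-f\rangle_1}.
$$

Theorem 1 states that $k_0\le k_{\rm rel}\le k_1$ whenever this ratio is defined. Relaxation selects poorly connected vertices, but on average they are never less connected than non-vertices. This is why a static excess limits a dynamical contrast.

The result is especially simple when vertices form at a constant rate, so that $k_{\rm b}=k_0$. Then

$$
\delta\,I_\lambda R\le C_1\le\delta\,I_{v_1}R . \tag{18}
$$

Introduce the integrated relaxation times $\tau(k)=\int_0^\infty F(k,t)\,dt$ and their mean $\bar\tau$. Since $\int_0^\infty R\,dt=1-v_1\bar\tau$, Eq. (18) gives

$$
\sum_kP(k)(k-k_1)\,\tau(k)\ge\frac{\Delta}{1-c}\,\frac{1-v_1\bar\tau}{\lambda}. \tag{19}
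$$

The system size does not appear in any of these bounds.

## IV. Non-random networks and the graph–dynamics correspondence

### A. Comparative study of two solvable networks

Two networks, each made of independent pairs of atoms, show that Theorem 1 and the lower bound of Eq. (11) are optimal. In both, $k$ is the label of the partner and the motion is (M).

*Protected pairs—* Take $b=\varepsilon r$, $d(0)=1$ and $d(1)=\varepsilon<1$. The states $00$, $10$, $01$ and $11$ have weights $1$, $\varepsilon r$, $\varepsilon r$ and $\varepsilon r^2$. Hence $k_1=p\equiv r/(1+r)$.

As $\varepsilon\to0$, we have $k_0\to0$ and $\delta\to p$. A paired vertex no longer dissolves, so $F(1,t)\to m$. An isolated vertex has $F(0,t)\to f_*<m$ for $t>0$. Therefore

$$
C_1\to p(1-p)(m-f_*),\qquad m-F_1\to(1-p)(m-f_*).
$$

The ratio $C_1/[\delta(m-F_1)]$ tends to one. The upper bound is thus approached at every $t>0$, for every $q$, and for every limiting excess $0<p<1$.

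*Heat-bath pairs—* Take $b(k)+d(k)=w$ with $b(1)>b(0)$. Now $Lk+wk$ depends only on $\sigma$, so $\mathcal D(k,f)=wK$ exactly. Equation (15) gives

$$
c\delta\,I_{w+v_0}R\le K\le c\delta\,I_{w+v_1}R\le e^{(v_0-v_1)t}\,c\delta\,I_{w+v_0}R .
$$

Since $v_0-v_1\to0$ as $q\to0$, the lower bound of Eq. (11) becomes exact in that limit, at any coupling.

Moreover, differentiating the exponential in (M) shows that $R\le v_0$, so $K\le c\delta v_0/w$. Speeding up the network at fixed statics erases the effect. Some kinetic rate must therefore enter any positive lower bound.

### B. Graph–dynamics correspondence

Let

$$
W(t)=\sum_kP(k)\,\bigl|F(k,t)-F_1(t)\bigr|
$$

be the spread of the connectivity-resolved curves. Let $k_{\max}\ge1$ be the largest possible connectivity.

**Theorem 3.** Assume (A1)–(A3) and (M). Then

$$
\frac{2\vartheta}{k_{\max}}\,\frac{\Delta}{1-c}\;I_{u+w+v_1}I_{u+v_0}R\;\le\;W\;\le\;\frac{2\Delta}{1-c}\,(m-F_1). \tag{20}
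$$

In particular, the following statements are equivalent:

1. The network lies on the random line.
2. The curves $F(k,t)$ coincide at one wave-vector and one time $t>0$.
3. The curves coincide at all wave-vectors and times.

Off the random line, $C_1(t)>0$ for every $t>0$.

*Proof—* Let $\Gamma_n=\mathrm{Cov}_1(\mathbf 1_{k\ge n},f)$, which is non-negative by Theorem 1. We have

$$
\Gamma_0=0,\qquad \sum_{n\ge1}\Gamma_n=C_1,\qquad P(k)\,[F(k,t)-F_1]=\Gamma_k-\Gamma_{k+1}.
$$

Hence $W\le2C_1$. Conversely,

$$
C_1=\sum_kP(k)\,(k-k_{\max}/2)\,[F(k,t)-F_1]\le k_{\max}W/2 .
$$

Equations (8) and (12) now give Eq. (20).

It remains to show that the double convolution is positive. Expanding Eq. (7) gives

$$
f^1=e^{-v_1t}-\tfrac12(v_0-v_1)\,d\,t^2+O(t^3). \tag{21}
$$

Thus $R=(v_0-v_1)\langle d\rangle_1t+O(t^2)$ is positive at small $t>0$. Since $R\ge0$ at all times, the double convolution is positive for every $t>0$. ∎

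Within this class, a small departure from the random line can produce only a proportionally small splitting of the curves. This agrees qualitatively with the icosahedra of NiAl, for which Ref. [6] reports a weak departure and only a slight $k$ dependence.

*Necessity of cooperativity—* Equation (21) does not use (A2). For any kinetics obeying (A1) and (M), it gives

$$
\lim_{t\to0}\frac{\mathrm{Cov}_1(g,f)}{m-F_1}=g_1-g_{\rm b}. \tag{22}
$$

Equation (8) therefore requires $g_0\le g_{\rm b}\le g_1$.

Freeze all variables except $\sigma$ and one other, and take that variable as $g$. By Eq. (10), $g_{\rm b}\le g_1$ holds exactly when $d$ does not increase with $g$. Likewise, $g_0\le g_{\rm b}$ holds exactly when $b$ does not decrease with $g$.

Conversely, freezing variables preserves cooperativity, and the proof of Theorem 1 applies to any tagged variable. Hence *Eq. (8) holds for every tagged variable, increasing descriptor and frozen subsystem if and only if the kinetics is cooperative.*

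The model of Eq. (4) shows what goes wrong otherwise. There $\mu_{\rm b}\propto\mu_0e^{\alpha k}$ and $\mu_1\propto\mu_{\rm b}e^{\gamma k}$. The mean of a non-constant variable increases strictly with its exponential tilt. So $k_{\rm b}-k_0$ has the sign of $\alpha$, while $k_1-k_{\rm b}$ has the sign of $\gamma$. Two failures follow from Eq. (22).

- For $\alpha=-\gamma<0$, the labels are independent and $\Delta=0$, yet $C_1>0$ at short times. This is a soft form of kinetic facilitation [19].
- For $\alpha=-2\gamma>0$, the network lies above the random line, yet $C_1<0$ at short times. Highly connected vertices initially relax faster.

The statics depends only on $\alpha+\gamma$. Without a kinetic hypothesis, no property of the graph ensemble can fix even the sign of the effect.

### C. Thermal fluctuation

For fixed contacts, fluctuations in the number of vertices also limit the $k$ dependence. Let $\chi=\mathrm{Var}|V|/\langle|V|\rangle$. By equivalence of the atoms,

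$$
\chi=\frac{\mathrm{Cov}(\sigma,|V|)}{c}=1-c+\Delta+\frac{\mathrm{Cov}(\sigma,\,|V|-\sigma-k)}{c}.
$$

The function $|V|-\sigma-k$ counts the vertices outside the tagged atom and its first shell. It is increasing, so the last term is non-negative. Theorem 1 then gives

$$
C_1\le\Bigl(\frac{\chi}{1-c}-1\Bigr)(m-F_1). \tag{23}
$$

Connectivity-dependent relaxation in such a network requires number fluctuations above the binomial value $1-c$.

## V. Perspective and outlook

*Open question—* We have not shown that the Newtonian dynamics of CuZr or NiAl reduces to (A1), (A2) and (M′). In a real liquid several Voronoi labels can change at once, motion feeds back on the contacts, and the mobility may depend directly on $k$. The $k$-dependent cage vibrations of Ref. [4] also lie outside the model.

Equation (1) can nevertheless be tested on trajectories. It involves only $c$, $\Delta$, $P(k)$ and the curves $F(k,t)$, with no fitted parameter. A violation would exclude every model in the class at once.

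*Sharper relaxation laws—* Our lower bounds contain the fastest local rates and can be weak when labels flicker rapidly. We do not claim that the constants in Eqs. (12), (13) and (20) are optimal. Nor do we derive the exponential growth of the relaxation time with $k$, or the compressed decay at large $k$ [4]. These features may require information beyond the mean connectivity.

*Concluding remarks—* In cooperative networks, one global quantity, the distance from the random line, bounds the connectivity dependence of relaxation from both sides. This turns the GD correspondence into a quantitative theorem for that class and identifies cooperativity as the condition on which it rests.
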